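# A local criterion for the Kähler package of tropical fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the tropical fans whose Chow rings satisfy the Kähler package. An effective quasi-projective simplicial fan is Chow-Kähler if and only if its star fans satisfy Poincaré duality and those of even dimension have the signature given by the Hodge index formula. The proof rests on a Bochner identity which makes the Hodge–Riemann relations local in every degree below the middle one. It applies degree by degree, to irrational fans, and without Poincaré duality, and it gives a two-sided form of the $\mathcal T$-stability theorem of Amini and Piquerez. We also show that two-dimensional star fans do not suffice: there is a four-dimensional fan with Poincaré duality whose proper star fans are all Chow-Kähler, and which violates the Hodge–Riemann relations in degree two.

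## 1. Introduction

Amini and Piquerez [AP23] proved that being Chow-Kähler is a $\mathcal T$-stable property of effective quasi-projective unimodular tropical fans. It is preserved by products, by stellar subdivisions and their inverses, and by tropical modifications along Chow-Kähler divisors. This extends the results of [AHK18, ADH23] from matroids to all quasilinear fans.

Their condition is only sufficient, and it refers to the way the fan was built. In degree one there is an intrinsic criterion. By work of Ross [Ros23] and Brändén–Leake [BL23], the Hodge–Riemann relations in degree one are decided by connectivity and by the two-dimensional star fans.

**Question 1.1.** Is there an intrinsic characterization of Chow-Kähler fans? Granted Poincaré duality, do the two-dimensional star fans decide the matter?

We answer the first question positively and the second negatively.

### 1.1. Tropical fans and their Chow rings

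In this paper a *tropical fan* is a simplicial fan $\Sigma$ of pure dimension $d$, not necessarily rational, with positive balanced real weights on its facets. Its real Chow ring $A^\bullet(\Sigma)$ carries a degree map. The *numerical Chow ring* $R^\bullet(\Sigma)$ is the quotient of $A^\bullet(\Sigma)$ by the radical of the pairing $(a,b)\mapsto\deg(ab)$. The fan satisfies *Poincaré duality* (PD) if this radical is zero.

Let $\operatorname{sign}(\Sigma)$ be the signature of the pairing. The *defect* of $\Sigma$ is
$$\delta(\Sigma)=\operatorname{sign}(\Sigma)-\chi(\Sigma),\qquad \chi(\Sigma)=\sum_j(-1)^j\dim R^j(\Sigma).$$
Both terms vanish when $d$ is odd.

### 1.2. Characterization of Chow-Kähler fans

A quasi-projective fan is *Chow-Kähler* if every star fan $\Sigma^\sigma$, including $\Sigma$ itself, satisfies PD and the Hodge–Riemann relations for all ample classes.

**Theorem 1.2.** *A quasi-projective tropical fan is Chow-Kähler if and only if all its star fans satisfy PD and all its even-dimensional star fans have defect zero.*

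The criterion involves no ample class. It shows, for instance, that an odd-dimensional quasi-projective fan with PD is Chow-Kähler as soon as the star fans of its rays are.

### 1.3. The criterion without Poincaré duality

We call a quasi-projective fan *$k$-Kähler* if every ring $R^\bullet(\Sigma^\sigma)$ satisfies the Hodge–Riemann relations in degrees at most $k$, for all ample classes. It is *numerically Kähler* if this holds for all $k$. Thus Chow-Kähler means numerically Kähler with PD on all star fans.

We say that $\Sigma$ *glues in degree $j$* if any classes $q_\rho\in R^j(\Sigma^\rho)$, one for each ray, which agree on the star fans of the two-dimensional cones, are the restrictions of a class in $R^j(\Sigma)$. In degree zero this says that $|\Sigma|\smallsetminus\{0\}$ is connected.

**Theorem 1.3.** *For a quasi-projective tropical fan $\Sigma$ and $k\ge1$, the following are equivalent.*

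1. *$\Sigma$ is $k$-Kähler.*
2. *On each star fan, some ample class satisfies the Hodge–Riemann relations in degrees at most $k$.*
3. *The following two conditions hold.*
   - (G) *Each star fan, of dimension $n$ say, glues in all degrees $j<k$ with $2j+3\le n$.*
   - (S) *Each star fan of dimension at most $2k$ has defect zero.*

The case $k=1$ is the criterion of Ross and Brändén–Leake.

### 1.4. $\mathcal T$-stability

**Theorem 1.4.** *Let $k\geq 1$. The following hold for quasi-projective tropical fans.*

1. *A product is $k$-Kähler if and only if both factors are.*
2. *A stellar subdivision of $\Sigma$ is $k$-Kähler if and only if $\Sigma$ is.*
3. *A tropical modification of $\Sigma$ along an effective divisor $\Delta$ is $k$-Kähler if and only if $\Sigma$ and $\Delta$ are.*
4. *If $\Sigma$ is numerically Kähler and $f$ is convex, then $\operatorname{div}(f)$ and the modification along it are numerically Kähler.*

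A zero divisor counts as $k$-Kähler. Since PD on all star fans is $\mathcal T$-stable [AP23, §10], this theorem contains [AP23, Theorem 1.9]. It requires neither unimodularity nor PD, and it holds degree by degree and in both directions. Part (4) shows that complete intersections in quasilinear fans are numerically Kähler.

### 1.5. Optimality

In dimension two, an example of Babaee and Huh [BaH17] shows that condition (S) is needed even under PD; see [AP23, §12]. The condition does not become redundant in higher dimension.

**Theorem 1.5.**

1. *There is a quasi-projective unimodular tropical fan of dimension four which satisfies PD, whose proper star fans are all Chow-Kähler, and which is not Chow-Kähler.*
2. *For each $k\geq 1$ there is a quasi-projective unimodular tropical fan of dimension $2k$ which satisfies* (G), *whose proper star fans are all numerically Kähler, and which is not $k$-Kähler.*

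We do not know whether examples as in (1), with PD, exist in dimensions $6,8,\dots$.

### 1.6. Related work

The Hodge–Riemann relations on star fans imply hard Lefschetz on the fan; see [McM93] and [AHK18, Proposition 7.15]. Existing proofs then obtain the signs by deforming to a special ample class, as in [AP23] and the recent [Bac26]. Theorem 3.1 below obtains them directly below the middle degree. In degree one it reduces to the Bochner method of Shenfeld and van Handel [SvH19], which is related to the arguments of Garland [Gar73] and Oppenheim [Opp18].

The translation of the middle degree into a signature is standard; see [BHM+20, §4.7]. Gluing is exactness at one place of a partition complex in the sense of [AY21]. Other recent sources of Kähler packages are [AHL25, LP26].

Lorentzian examples without the Kähler package appear in [Ros23, MMSW25]. The new feature of Theorem 1.5(1) is that PD holds on every star fan.

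## 2. Preliminaries

### 2.1. Duality algebras

A *duality algebra of degree $d$* is a graded commutative real algebra $R=\bigoplus_{j=0}^dR^j$, finitely generated in degree one, with a linear form $\deg\colon R^d\to\mathbb R$ for which $(a,b)\mapsto \deg(ab)$ is nondegenerate. We allow $R=0$. For homogeneous $t$, the quotient $R/\operatorname{ann}(t)$ is a duality algebra with degree map $a\mapsto\deg(ta)$. The defect $\delta(R)$ is defined as for fans.

Fix $\ell\in R^1$. For $2j\le d$, the *primitive part* is $P^j=\ker(\ell^{d-2j+1}\colon R^j\to R^{d-j+1})$. Property $\mathrm{HR}^j$ states that
$$(-1)^j\deg(\ell^{d-2j}a^2)>0\qquad\text{for all nonzero }a\in P^j.$$
It is vacuous for $2j>d$. It implies that $\ell^{d-2j}\colon R^j\to R^{d-j}$ is bijective, and hence that $R^{j+1}=P^{j+1}\oplus\ell R^j$ when $2j+2\le d$.

**Lemma 2.1.** *Suppose $d=2k$ and $\mathrm{HR}^j$ holds for all $j<k$. Then $\mathrm{HR}^k$ holds if and only if $\delta(R)=0$.*

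*Proof.* The decomposition $R^k=\bigoplus_{j\le k}\ell^{k-j}P^j$ is orthogonal, so the signature is $\sum_{j<k}(-1)^j\dim P^j+\operatorname{sign}(P^k)$. On the other hand, $\chi=\sum_{j\le k}(-1)^j\dim P^j$. ∎

### 2.2. Fans

We choose a generator $e_\rho$ of each ray; changing it only rescales the variable $x_\rho$ and the weights. For a cone $\sigma$, let $x_\sigma$ be the product of the variables of its rays. We use the following facts from [AP23, §3] and [Ros23, §2].

- The space $A^j(\Sigma)$ is spanned by the $x_\sigma$ with $\dim\sigma=j$. Its dual is the space of $j$-dimensional Minkowski weights.
- The restriction $a\mapsto a|_\sigma$ to $A^\bullet(\Sigma^\sigma)$ is surjective, and $\deg(a|_\sigma)=\deg(x_\sigma a)$. Hence $R(\Sigma^\sigma)=R(\Sigma)/\operatorname{ann}(x_\sigma)$.
- An ample class restricts to ample classes, and can be written $\sum c_\rho x_\rho$ with all $c_\rho>0$.

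A conewise linear function $f$ has class $\ell(f)=\sum f(e_\rho)x_\rho$. It is *convex* if this class is a limit of ample classes. Its divisor has weights $\tau\mapsto\deg(x_\tau\ell(f))$; this sign is opposite to that of [AP23]. When $\operatorname{div}(f)$ is effective, the *tropical modification* is the graph of $f$ together with the downward cylinder over $\operatorname{div}(f)$.

### 2.3. Two quoted results

**Descent lemma** ([CKS87, Lemma 1.16], [Cat08, Theorem 3.2]). *Suppose $\ell$ satisfies $\mathrm{HR}^j$ on $R$ for all $j$, and $t+\lambda\ell$ satisfies hard Lefschetz for all $\lambda>0$. Then $\ell$ satisfies $\mathrm{HR}^j$ on $R/\operatorname{ann}(t)$ for all $j$.*

**Invariance of support** ([ADH23, Theorem 1.6]; see also [AP23, §7]). *For quasi-projective rational simplicial fans, being Chow-Kähler depends only on the weighted support.*

Neither is used for Theorems 1.2 and 1.3.

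## 3. A Bochner identity in higher degree

Let $R$ be a duality algebra of degree $d$, let $y_1,\dots,y_n$ span $R^1$, and let $\ell=\sum y_i$. Set $R_i=R/\operatorname{ann}(y_i)$ and $R_{ij}=R/\operatorname{ann}(y_iy_j)$ for $i\ne j$. We say that $R$ *glues in degree $m$* if any classes $q_i\in R_i^m$ with $q_i=q_j$ in $R_{ij}$ come from a class in $R^m$.

**Theorem 3.1.** *Let $1\le k<d/2$. Assume $\mathrm{HR}^{k-1}$ for $R$, the $R_i$ and the $R_{ij}$, and assume $\mathrm{HR}^k$ for the $R_i$. Then $\mathrm{HR}^k$ holds for $R$ if and only if $R$ glues in degree $k-1$.*

Put $s=d-2k\ge1$, and $\langle a,b\rangle=(-1)^k\deg(\ell^sab)$ on $P=P^k$.

### 3.1. The operator $T$

Let $a\in P$. By $\mathrm{HR}^{k-1}$ for $R_i$, there is a unique $q_i=q_i(a)\in R_i^{k-1}$ with $\ell^{s+1}q_i=\ell^sa$. Write
$$a=p_i+\ell q_i\quad\text{in }R_i .$$
Then $\ell^sp_i=0$ and $\ell^{s+2}q_i=0$, so $p_i$ and $q_i$ are primitive. In $R_{ij}$, the class $q_i-q_j$ is killed by $\ell^{s+1}$, so it is primitive too. The hypotheses therefore make the following three forms positive semidefinite on $P$:
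$$[a,b]=(-1)^k\sum_i\deg\big(y_i\ell^{s-1}p_i(a)p_i(b)\big),$$
$$(a,b)=(-1)^{k-1}\sum_i\deg\big(y_i\ell^{s+1}q_i(a)q_i(b)\big),$$
$$\Gamma(a)=(-1)^{k-1}\sum_{i<j}\deg\big(y_iy_j\ell^{s}(q_i-q_j)^2\big).$$
Moreover $[a,a]=0$ forces all $p_i=0$, and $\Gamma(a)=0$ forces $q_i=q_j$ in $R_{ij}$ for all $i\neq j$.

Define
$$Ta=\sum_iy_i\,q_i(a).$$
We have $\ell^{s+1}Ta=\sum y_i\ell^sa=\ell^{s+1}a=0$, so $T$ maps $P$ to $P$.

### 3.2. The identity

**Proposition 3.2.** *The operator $T$ is symmetric for $\langle\,,\rangle$, and*
$$[a,b]=\langle(1-T)a,b\rangle,\qquad [a,Ta]=-\Gamma(a).$$

*Proof.* Substitute $b=p_i(b)+\ell q_i(b)$ and use $\ell^sp_i=0$ in $R_i$. This gives $\langle Ta,b\rangle=-(a,b)$, which is symmetric. Expanding one factor $\ell=\sum y_i$ in the same way gives $\langle a,b\rangle=[a,b]-(a,b)$. The first formula follows.

For the second, lift the $q_i$ to $R$ and use Lagrange's identity
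$$\sum_{i<j}y_iy_j(q_i-q_j)^2=\ell\sum_iy_iq_i^2-\Big(\sum_iy_iq_i\Big)^2. \tag{3.1}$$
It gives
$$\Gamma(a)=(a,a)+\langle Ta,Ta\rangle=-\langle(1-T)a,Ta\rangle=-[a,Ta].\qquad∎$$

### 3.3. Proof of Theorem 3.1

Suppose that $R$ glues in degree $k-1$. We first show that $[\,,]$ is positive definite. If $[a,a]=0$, then all $p_i=0$, so $\Gamma(a)=-[a,Ta]=0$. The $q_i$ thus come from some $q\in R^{k-1}$. Every $y_i$ kills $a-\ell q$, so $a=\ell q$ by duality. Then $\ell^{s+2}q=0$, and $\mathrm{HR}^{k-1}$ gives $q=0$. Hence $a=0$.

By Proposition 3.2, $T$ is self-adjoint and negative semidefinite for the inner product $[\,,]$. So $1-T$ is positive definite, and
$$\langle a,a\rangle=[(1-T)^{-1}a,a]>0\qquad\text{for }a\ne0 .$$
This is $\mathrm{HR}^k$.

Conversely, assume $\mathrm{HR}^k$ and let $q_i\in R_i^{k-1}$ be compatible classes. The class $a=\sum y_iq_i$ equals $\ell q_j$ in each $R_j$. Subtracting one class of $R^{k-1}$ from all the $q_i$, we may assume $a\in P$. Then $p_i(a)=0$ and $q_i(a)=q_i$, so $\langle a,a\rangle=-(a,a)\le0$. Hence $a=0$, and all $q_i$ vanish. ∎

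## 4. Characterization of Kähler fans

### 4.1. Proof of Theorem 1.3

Each of the three conditions passes to star fans. By induction on $d$, we may assume that the proper star fans satisfy all three.

Let $\ell=\sum c_\rho x_\rho$ be ample with all $c_\rho>0$, and put $y_\rho=c_\rho x_\rho$. Property $\mathrm{HR}^0$ holds, by positivity of the weight if $d=0$, and by expanding one factor $\ell$ in $\deg(\ell^d)$ otherwise.

Let $1\le j\le k$ and assume $\mathrm{HR}^i$ for all $i<j$.

- If $2j<d$, Theorem 3.1 shows that $\mathrm{HR}^j$ is equivalent to gluing in degree $j-1$.
- If $2j=d$, Lemma 2.1 shows that $\mathrm{HR}^j$ is equivalent to $\delta(\Sigma)=0$.

So for every ample $\ell$, the relations in degrees at most $k$ are equivalent to (G) and (S) for $\Sigma$ itself. ∎

### 4.2. Proof of Theorem 1.2

By Theorem 1.3, it suffices to show that PD implies (G).

**Lemma 4.1.** *If $d-j\ge2$ and $A^{d-j}(\Sigma)=R^{d-j}(\Sigma)$, then $\Sigma$ glues in degree $j$.*

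*Proof.* Let $(q_\rho)$ be a compatible family. For a cone $\tau$ of dimension $d-j$, set $w(\tau)=\deg(x_\tau q_\rho)$, where $\rho$ is any ray of $\tau$. By compatibility this does not depend on $\rho$.

A cone of dimension $d-j-1$ contains some ray $\rho$, and around that cone $w$ agrees with the Minkowski weight defined by a lift of $q_\rho$. So $w$ is balanced. It is therefore a linear form on $A^{d-j}=R^{d-j}$, and equals $\deg(q\,\cdot)$ for some $q\in R^j$. Finally, $q|_\rho-q_\rho$ pairs to zero with all cone monomials of $\Sigma^\rho$, so it vanishes. ∎

### 4.3. Higher Lorentzian polynomials

Let $F$ be a homogeneous polynomial with nonnegative coefficients, and let $R_F=\mathbb R[\partial_1,\dots,\partial_n]/\operatorname{ann}(F)$. Since $R_F/\operatorname{ann}(\partial_i)=R_{\partial_iF}$, the induction of §4.1 applies with $y_i=c_i\partial_i$.

**Corollary 4.2.** *The algebras $R_{\partial^\alpha F}$ all satisfy the Hodge–Riemann relations in degrees at most $k$ on the open positive orthant if and only if they satisfy* (G) *and* (S).

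For $k=1$ this is the characterization of Lorentzian polynomials in [BrH20]. For $2k\ge\deg F$, the descent lemma shows that the first condition is simply the Kähler package for $R_F$. This settles, for the full package, the problem raised in [MMSW25] of characterizing higher Lorentzian polynomials in more than two variables.

## 5. $\mathcal T$-stability

We prove Theorem 1.4, one operation at a time.

### 5.1. Products

Each factor is a star fan of the product, which gives one implication. Conversely, let $\Sigma_1,\Sigma_2$ be $k$-Kähler, of dimensions $n_1,n_2\geq1$, with numerical rings $R_1,R_2$. The star fans of the product are products of star fans, so we check (G) and (S) at the origin only. The numerical ring is $R_1\otimes R_2$, and $\operatorname{sign}$ and $\chi$ are multiplicative. This gives (S).

Let $G_i$ be the space of compatible families on $\Sigma_i$, and let $B_i\subseteq G_i$ be the image of $R_i$. The kernel of $R_i\to G_i$ is the top piece $R_i^{n_i}$. A compatible family of degree $j$ on the product is a pair $q'\in G_1\otimes R_2$, $q''\in R_1\otimes G_2$ with the same image in $G_1\otimes G_2$. That image lies in $B_1\otimes B_2$. After subtracting a global class, we may therefore assume
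$$q'\in G_1^{j-n_2}\otimes R_2^{n_2},\qquad q''\in R_1^{n_1}\otimes G_2^{j-n_1}.$$
If $j<k$ and $2j+3\le n_1+n_2$, then $\Sigma_1$ glues in degree $j-n_2$. So $q'$ comes from $R_1\otimes R_2^{n_2}$, which restricts to zero on the rays of $\Sigma_2$. The same applies to $q''$. This gives (G).

### 5.2. Projective bundles

Let $u_0,\dots,u_m$ span $\mathbb R^m$ and have sum zero, and choose vectors $v_\zeta\in\mathbb R^m$ for the rays $\zeta$ of $\Sigma$. The associated *bundle* over $\Sigma$ has rays $(e_\zeta,v_\zeta)$ and $(0,u_i)$. Its cones are generated by a lifted cone of $\Sigma$ and a proper subset of the $u_i$, and its weights are those of $\Sigma$.

The ray $u_i$ has class $t+a_i$, where $t=x_{u_0}$ and $a_i\in A^1(\Sigma)$ depends linearly on the $v_\zeta$. The Chow ring is $A(\Sigma)[t]/\prod_i(t+a_i)$. For $a\in A(\Sigma)$, the degree of $at^i$ is zero if $i<m$ and is $\deg(a)$ if $i=m$. The pairing is triangular, so the numerical ring is $R(\Sigma)[t]/\prod_i(t+a_i)$.

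*A bundle over a $k$-Kähler fan is $k$-Kähler.* Indeed, multiplying the $v_\zeta$ by $\varepsilon>0$ gives an isomorphic fan, up to scaling the weights, and $\varepsilon=0$ gives a product. The numerical rings have constant dimension in this family. Ampleness and the Hodge–Riemann relations are open conditions, so by §5.1 some ample class satisfies the relations in degrees at most $k$. The star fans of a bundle are bundles over star fans, so Theorem 1.3(2) applies.

### 5.3. Stellar subdivisions

Let $\Sigma'$ be the subdivision of $\Sigma$ along a ray $\rho$ interior to a cone $\sigma$ with rays $\zeta_1,\dots,\zeta_r$. We may assume $e_\rho=\sum e_{\zeta_i}$. Pulling back conewise linear functions gives a degree-preserving homomorphism $A(\Sigma)\to A(\Sigma')$, which we omit from the notation. In $\Sigma'$, the ray $\zeta_i$ has class $x_{\zeta_i}-x_\rho$.

The fan $\Sigma'^\rho$ is a bundle over $\Sigma^\sigma$ with $m=r-1$. Hence
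$$R(\Sigma'^\rho)=\bigoplus_{0\le i<r}x_\rho^iR(\Sigma^\sigma). \tag{5.1}$$
Also $\deg(x_\rho^ia)=0$ for $0<i<r$, and $\deg(x_\rho^ra)=(-1)^{r-1}\deg(a|_\sigma)$.

The relation $\prod(x_{\zeta_i}-x_\rho)=0$ shows that $A(\Sigma')$ is spanned by $A(\Sigma)$ and the $x_\rho^iA(\Sigma^\sigma)$ with $0<i<r$. The first summand is orthogonal to the others. On the others, the pairing is block triangular, and its antidiagonal blocks are $(-1)^{r-1}$ times the pairing of $\Sigma^\sigma$. We obtain the numerical form of Keel's decomposition [AP23, Theorem 1.12]:
$$R(\Sigma')=R(\Sigma)\oplus\bigoplus_{0<i<r}x_\rho^iR(\Sigma^\sigma). \tag{5.2}$$
The same description gives two further facts.

- **(K1)** If $\Sigma$ and $\Sigma^\sigma$ satisfy PD, so does $\Sigma'$.
- **(K2)** $\delta(\Sigma')=\delta(\Sigma)-\delta(\Sigma^\sigma)$ for even $r$, and $\delta(\Sigma')=\delta(\Sigma)$ for odd $r$.

Next, *$\Sigma$ glues in degree $j$ if and only if $\Sigma'$ does.* Suppose $\Sigma$ glues, and take a compatible family $(q_\zeta)$ on $\Sigma'$. After subtracting a global class, $q_\rho$ lies in the summand $i=0$ of (5.1). Apply (5.1) and (5.2) to each $\Sigma^\zeta$. Compatibility with $q_\rho$ shows that $q_\zeta$ has no component with $i>0$. So the $q_\zeta$ form a compatible family on $\Sigma$, and a class inducing it also induces $q_\rho$.

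Conversely, suppose $\Sigma'$ glues. A compatible family on $\Sigma$ pulls back to one on $\Sigma'$. The class inducing it restricts into the summand $i=0$ of (5.1), so it lies in $R(\Sigma)$.

Finally, the star fans of $\Sigma'$ at cones containing $\rho$ are bundles over star fans of $\Sigma$. The star fans of $\Sigma$ at cones containing $\sigma$ are star fans of $\Sigma'$. The remaining star fans correspond in pairs which are equal or related by a stellar subdivision. Part (2) now follows from Theorem 1.3(3), §5.2 and (K2).

### 5.4. Modifications and convex divisors

Let $\widetilde\Sigma$ be a modification of $\Sigma$ along $\Delta$. The natural map $A(\Sigma)\to A(\widetilde\Sigma)$ is surjective and preserves degrees [AP23, §6]. Hence $R(\Sigma)=R(\widetilde\Sigma)$. Ample classes pull back to ample classes [AP23, §7]. The star fans of $\widetilde\Sigma$ are the star fans of $\Delta$ and modifications of the star fans of $\Sigma$. Part (3) follows from Theorem 1.3(2).

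If $\Delta=\operatorname{div}(f)$ with $f$ convex, then $R(\Delta^\sigma)=R(\Sigma^\sigma)/\operatorname{ann}(\ell(f))$. The descent lemma and Theorem 1.3(2) show that $\Delta$ is numerically Kähler. This proves (4). ∎

## 6. A four-dimensional counterexample

We prove Theorem 1.5(1). We start from a surface $S$ with nonzero defect and write it as the intersection of two divisors in a Chow-Kähler fourfold. We then blow up $S$ in such a way that $S$ does not become a star fan. One bad ray remains, and we remove it by a reflection.

All data in this section are rational. By invariance of support, we may call a weighted support Chow-Kähler. It is *Chow-Kähler at a point* if its local cone at that point is.

**Lemma 6.1.** *Let $\Sigma$ be Chow-Kähler, and let $\operatorname{div}(F)$ be zero, or effective and Chow-Kähler. Then the hypersurface $\operatorname{div}\max(F,t_1,\dots,t_r)$ in $\Sigma\times\mathbb R^r$ is Chow-Kähler for every $r\geq1$.*

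*Proof.* For $r=1$ it is the modification of $\Sigma$ along $\operatorname{div}(F)$. For $r>1$ it is the modification of $\Sigma\times\mathbb R^{r-1}$ along the preceding hypersurface. Apply [AP23, Theorem 1.9]. ∎

### 6.1. The surface

Let $B\subset\mathbb R^4/\mathbb R(1,1,1,1)$ be the tropical plane, where $\max(z_1,\dots,z_4)$ is attained at least twice. We normalize $z_1=0$. The rays $b_1,\dots,b_4$ of $B$ are the negatives of the basis vectors. Let $C\subset B$ be the line through $b_1+b_2=-(b_3+b_4)$.

Let $\nu$ be the conewise linear function with $\nu(b_i)=1$. Let $\varphi$ be the function, linear on the cones of $B$ subdivided along $C$, with $\varphi(b_i)=1$ and $\varphi(\pm(b_1+b_2))=-2$. Its divisor is a positive multiple of $C$, and $\varphi=-2|z_3|$ on $C$.

On $Y=B\times\mathbb R$, with last coordinate $t$ and last basis vector $e$, put
$$f=\max(3\varphi+4|t|,\,-\nu),\qquad S=\operatorname{div}(f).$$
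The set $B\cap\{z_3=0\}$ consists of the cone $\langle b_2,b_4\rangle$ and the ray through $b_1+b_3$. Hence
$$\varphi>0\ \text{ on }B\cap\{z_3=0\}\smallsetminus\{0\},\qquad f>0\ \text{ on }Y\cap\{z_3=0\}\smallsetminus\{0\}. \tag{6.1}$$

**Lemma 6.2.** *The fan $S$ is effective, all its star fans satisfy PD, and $\delta(S)=2$.*

*Proof.* On $\langle b_1,b_2\rangle$ we have $\varphi(\alpha b_1+\beta b_2)=2|\alpha-\beta|-\alpha-\beta$, and similarly on $\langle b_3,b_4\rangle$. On the other cones $\varphi=\nu$. So $S$ has twelve rays: the $b_i$, together with
$$c_1=2b_1+b_2,\quad c_2=b_1+2b_2,\quad c_3=2b_3+b_4,\quad c_4=b_3+2b_4,$$
$$p^\pm=b_1+b_2\pm e,\qquad q^\pm=b_3+b_4\pm e .$$
Up to a common positive factor, its facets and weights are:

- $b_ib_j$ for $i\le2<j$, and $b_ic_i$, with weight $1$;
- $c_1p^\pm,\ c_2p^\pm,\ c_3q^\pm,\ c_4q^\pm$, with weight $1/2$;
- $p^+q^+$ and $p^-q^-$, with weight $3/4$.

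Each ray has three neighbours, which span a plane modulo the ray. So the one-dimensional star fans satisfy PD, and $A^2(S)=\mathbb R$ by connectedness. The balancing relations give self-intersection $-1$ at $b_i$ and $c_i$, and $-3/4$ at $p^\pm$ and $q^\pm$.

We decompose the $12\times12$ intersection matrix under the symmetries of $S$. Each of the three reflections $b_1\leftrightarrow b_2$, $b_3\leftrightarrow b_4$ and $e\mapsto-e$ has a two-dimensional odd part, on which the matrix is a positive multiple of $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$. The remaining six dimensions split into the odd and even parts of the exchange $(b_1,b_2)\leftrightarrow(b_3,b_4)$, with matrices
$$\begin{pmatrix}-3&1&0\\1&-1&1\\0&1&-3/2\end{pmatrix},\qquad\begin{pmatrix}1&1&0\\1&-1&1\\0&1&0\end{pmatrix}.$$
The first is negative semidefinite of rank two. The second has signature $(2,1)$.

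The total kernel has dimension four, so it consists of the linear functions. Thus $S$ satisfies PD, and $A^1(S)$ has signature $(2,6)$. We get $\delta(S)=-4-(1-8+1)=2$. ∎

By (K1) and (K2), the same conclusions hold for every subdivision of $S$.

### 6.2. The surface as an intersection of two divisors

**Proposition 6.3.** *There are a four-dimensional Chow-Kähler fan $V$ and conewise linear functions $f_0,f_1$ on $V$, with effective divisors $Z_0,Z_1$, such that:*

- (a) *$f_0>f_1$ away from the origin;*
- (b) *$Z_1$ is Chow-Kähler, and $Z_0$ is Chow-Kähler at every nonzero point;*
- (c) *$\operatorname{div}(f_0|_{Z_1})$ is a subdivision of $S$, and its support is $Z_0\cap Z_1$.*

*Proof.* Let $K\subset\mathbb R^6/\mathbb R(1,\dots,1)$ be the support of the Bergman fan of the graph $K_{2,3}$. It consists of the points $z$ such that, for any two of the pairs $\{1,3\},\{2,4\},\{5,6\}$, the maximum of the four coordinates is attained at least twice. It has two projections onto $B$,
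$$\pi(z)=(z_1,z_2,z_3,z_4),\qquad\pi'(z)=(z_1,z_5,z_3,z_6).$$
Let $\psi=\min(\max(z_1,z_3),\max(z_2,z_4))$ on $B$. Its divisor is the line through $b_1+b_3$. It is convex near every nonzero point of $B$, and it equals $\max(z_1,z_3)$ on $C$. Comparing the defining conditions gives
$$K=\operatorname{div}\max(\psi,z_5,z_6)\subset B\times\mathbb R^2, \tag{6.2}$$
and there is a symmetric description for $\pi'$.

Put $V=K\times\mathbb R$, which is Chow-Kähler [ADH23], and extend $\pi$ to a map $V\to Y$. Let $f_1=\kappa\,\varphi\circ\pi'$ with $\kappa>0$. Restricting the description of $K$ over $\pi'$ to the line $C$ shows that $Z_1=V\cap\{z_5=z_1,\ z_6=z_3\}$. The map $\pi$ identifies $Z_1$ with $Y$, so $Z_1$ is Chow-Kähler.

Let $F=f\circ\pi$. On $Z_1$ we have $F-f_1=f+2\kappa|z_3|$. By (6.1), this is positive on $Z_1\smallsetminus\{0\}$ once $\kappa$ is large. Let $g$ be a maximum of finitely many generic linear functions, positive on $V\smallsetminus\{0\}$, and so small that $g<F-f_1$ on $Z_1\smallsetminus\{0\}$. Define
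$$f_0=\max(F,\,f_1+g).$$
Property (a) is clear. Near $Z_1\smallsetminus\{0\}$ we have $f_0=F$, which gives (c). It remains to study $Z_0$ at a point $v\ne0$.

*First, $\operatorname{div}(F)$ is effective and Chow-Kähler at $v$ whenever $F(v)>f_1(v)$.* If $\pi(v)=0$, then $F(v)=0\le f_1(v)$ by (6.1). So $\pi(v)\neq0$. By (6.2), $\operatorname{div}(F)$ is the hypersurface $\operatorname{div}\max(\psi,z_5,z_6)$ over $S$. Near $\pi(v)$, the fan $S$ is the product of a linear space and a PD fan of dimension at most one. The divisor of $\psi$ there is zero or a linear space with positive weight, by the convexity properties of $\psi$. Lemma 6.1 proves the assertion.

If $F(v)>f_1(v)+g(v)$, then $Z_0=\operatorname{div}(F)$ near $v$, and we are done. Otherwise $v\notin Z_1$, so $f_1$ is linear near $v$ by PD for the star fans of $V$. Near $v$, the function $f_0$ is then a maximum of linear functions and possibly of $F$. If $F$ occurs, then $F(v)>f_1(v)$.

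Take a fan structure on which $F$ and $f_1$ are conewise linear, fixed before the choice of $g$, and let $\sigma$ be the cone with $v$ in its relative interior. The differences between the terms attaining the maximum at $v$ are linear on $\sigma$ and vanish at $v\ne0$. By genericity of $g$ they are linearly independent on the span of $\sigma$. After a linear change of coordinates, $Z_0$ near $v$ is therefore empty, or the product of a linear space and a hypersurface as in Lemma 6.1 over $V^\sigma$. This proves (b). ∎

### 6.3. Blowing up the surface

Give $V$ a quasi-projective simplicial structure on which $f_0$ and $f_1$ are conewise linear. In the ambient space times $\mathbb R$, with last coordinate $y$, let $u=(0,-1)$ and $u'=(0,1)$. Let $W$ consist of the following cones, with the weights of $V$, $Z_0$ and $Z_1$:

- the graph of $f_0-f_1$ over each cone $\sigma$ of $V$, again denoted $\sigma$;
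- the cones $\sigma\vee u$ for $\sigma\in Z_0$;
- the cones $\sigma\vee u'$ for $\sigma\in Z_1$.

This fan is balanced for the same reason as a modification. It is quasi-projective: add a small positive multiple of $x_u+x_{u'}$ to an ample class of $V$. By (a), the function $y$ is positive on every ray except $u$.

**Proposition 6.4.** *The fan $W$ satisfies PD, $\delta(W)=-2$, and $W^\rho$ is Chow-Kähler for every ray $\rho\ne u$.*

*Proof.* Write $\ell_i=\ell(f_i)$. The linear relation given by $y$ allows us to define
$$\epsilon=\ell_0-x_u=\ell_1-x_{u'}.$$
The ring $A(W)$ is generated by $A(V)$ and $\epsilon$, and $(\ell_0-\epsilon)(\ell_1-\epsilon)=x_ux_{u'}=0$.

If $\tau\notin Z_0$, then $x_ux_\tau=0$. Also $\ell_0x_\tau=0$, by PD for $V^\tau$. So $\epsilon x_\tau=0$, and the same holds if $\tau\notin Z_1$. By (c), $A(W)$ is therefore spanned by $A(V)$ and $\epsilon A(S)$.

For $a\in A(V)$ we have $\deg(x_ua)=\deg(\ell_0a)$. Hence
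$$\deg(\epsilon a)=0,\qquad\deg(\epsilon^2a)=-\deg(\ell_0\ell_1a)=-\deg_S(a).$$
The pairing on $A(V)\oplus\epsilon A(S)$ is thus the orthogonal sum of that of $V$ and the negative of that of $S$. So $W$ satisfies PD, and $\delta(W)=\delta(V)-\delta(S)=-2$.

The same computation applies to $W^\sigma$ for each nonzero cone $\sigma$ of $V$, with $\epsilon=0$ if $\sigma\notin S$. These star fans satisfy PD and have defect zero, because the proper star fans of $S$ do. The remaining star fans are $W^{\sigma\vee u}=Z_0^\sigma$ and $W^{\sigma\vee u'}=Z_1^\sigma$. Theorem 1.2 and (b) complete the proof. ∎

### 6.4. Removing the last ray

Let $\Omega$ be the set of rays of $W$ other than $u$. Subdivide successively each two-dimensional cone $\rho\vee u$ along its intersection with $\{y=0\}$, and call the result $W'$. By (K1) and (K2), $W'$ satisfies PD and $\delta(W')=-2$.

The cones in $\{y=0\}$ form a subfan $H\cong W^u$. The cones containing $u$ are the $\tau\vee u$ with $\tau\in H$, and all other cones lie in $\{y\ge0\}$. Let $\iota$ be the reflection $y\mapsto-y$, and define
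$$X=(W'\cap\{y\ge0\})\ \cup\ \iota(W'\cap\{y\ge0\}).$$

Near $H\smallsetminus\{0\}$, the support of $W$ is invariant under vertical translation. So $X$ is balanced, and its local cones at nonzero points are, up to reflection, local cones of $W$ at points off the ray $u$. To see that $X$ is quasi-projective, reflect the upper half of a strictly convex function on $W'$ and add a large multiple of $|y|$. Hence **all proper star fans of $X$ are Chow-Kähler**.

Write $A(X)=A^+\oplus A^-$ for the eigenspaces of $\iota$, which are orthogonal. For $\rho\in\Omega$, put $y_\rho=y(e_\rho)x_\rho$. In $A(W')$ we have
$$x_u=\sum_{\rho\in\Omega}y_\rho,\qquad x_uy_\rho=0. \tag{6.3}$$

**Lemma 6.5.** *There is an isomorphism $A(W')\cong A^+$ which doubles degrees.*

*Proof.* Send $x_\rho$ to $x_\rho+x_{\iota\rho}$ for $\rho\in\Omega$, send $x_\rho$ to $x_\rho$ for $\rho\in H$, and send $x_u$ to $\ell(|y|)$. This respects the linear relations. It respects the monomial relations because $|y|$ is linear around each ray of $\Omega$. The map is onto, as its image contains all $x_\sigma+x_{\iota\sigma}$. It doubles degrees, so it is injective by PD. ∎

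If $X$ were Chow-Kähler, an $\iota$-invariant ample class would satisfy the Hodge–Riemann relations on $A^+$. Lemma 2.1 would give $\delta(W')=0$. So **$X$ is not Chow-Kähler**.

It remains to prove that the pairing on $A^-$ is nondegenerate.

### 6.5. Gluing on the upper half

For $\rho\in\Omega$ we have $X^\rho=W'^\rho$.

**Lemma 6.6.** *Any classes $b_\rho\in A^1(X^\rho)$, $\rho\in\Omega$, which agree on the star fans of the two-dimensional cones spanned by $\Omega$ come from a class in $A^1(W')$.*

*Proof.* We first show, by Garland's method, that the link of $H$ has no real first cohomology. Write an ample class of $H$ as $h=\sum t_\rho$, with $t_\rho$ a positive multiple of $x_\rho$. Represent a cohomology class by a cocycle $\eta$ with $\sum_\zeta\eta_{\rho\zeta}\deg(ht_\rho t_\zeta)=0$ for all $\rho$. Then $\theta_\rho=\sum_\zeta\eta_{\rho\zeta}t_\zeta$ is primitive on the Chow-Kähler surface $H^\rho$. On each cone, the cocycle condition gives $2\eta_{\rho\zeta}\eta_{\rho\xi}=\eta_{\rho\zeta}^2+\eta_{\rho\xi}^2-\eta_{\zeta\xi}^2$. Therefore
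$$0\ge\sum_\rho\deg(t_\rho\theta_\rho^2)=\tfrac12\sum_{\rho,\zeta}\eta_{\rho\zeta}^2\deg(ht_\rho t_\zeta),$$
and $\eta=0$.

Let $U$ be the link of $W$ with the point $u$ removed. On $U$, let $\mathcal L\subset\mathcal P$ be the sheaves of linear functions and of conewise linear functions for $W$. The sheaf $\mathcal P$ is the sum of the constant sheaves on the closed stars of the rays. After removing $u$, these stars are contractible, except for that of $u$, which retracts onto the link of $H$. So $H^1(U,\mathcal P)=0$.

A section of $\mathcal P/\mathcal L$ on $U$ is a compatible family of classes in $A^1(W^\rho)$, $\rho\in\Omega$. Every two-dimensional cone of $W$ contains a ray of $\Omega$. The proof of Lemma 4.1 therefore applies, and the family comes from $A^1(W)$. It follows that $H^1(U,\mathcal L)=0$.

Let $U^+=U\cap\{y>0\}$. The open stars in $W$ of the rays of $\Omega$ cover $U$. Their intersections are open stars of cones $\sigma$ not containing $u$. Such an open star, and also its part in $U^+$, is star-shaped about the interior of $\sigma$ and meets every cone containing $\sigma$. The same Čech complex thus computes the cohomology of $\mathcal L$ on $U$ and on $U^+$. Hence $H^1(U^+,\mathcal L)=0$.

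The family $(b_\rho)$ is a section over $U^+$ of $\mathcal P'/\mathcal L$, where $\mathcal P'$ is the sheaf of conewise linear functions for $W'$. It lifts to a section of $\mathcal P'$. The closed star of each ray of $W'\cap\{y\geq0\}$ meets $U^+$ in a connected set, so this section is the restriction of a conewise linear function on $W'$. ∎

### 6.6. Poincaré duality for $X$

We treat $A^-$ degree by degree. Let $\ell$ be ample on $W'$. All sums below run over $\Omega$. The fan $W$ is connected through codimension one, since $A^4(W)=\mathbb R$. So the graph on $\Omega$ is connected, and $X$ is connected through codimension one.

*Degree four.* The one-dimensional star fans of $X$ satisfy PD, so $A^4(X)=\mathbb R$ by connectedness. Its anti-invariant part is zero.

*Degree one.* For real numbers $\xi_\rho$, put $\phi_\xi=\sum\xi_\rho y_\rho$. By (3.1) and (6.3),
$$\deg(\ell^2\phi_\xi^2)=-\sum_{\rho<\zeta}(\xi_\rho-\xi_\zeta)^2\deg(\ell^2y_\rho y_\zeta). \tag{6.4}$$
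This form is negative semidefinite, and its kernel consists of the constants. Every anti-invariant class of degree one has the form $\phi_\xi-\iota\phi_\xi$. If it is numerically trivial, then $\xi$ is constant, so the class is a multiple of $\ell(y)=0$.

We will also use the following consequence of (6.4): any numbers $r_\rho$ with $\sum r_\rho=0$ can be written $r_\rho=\deg(y_\rho\ell^2\phi_\xi)$ for some $\xi$.

*Degree three.* Dually, we must show that every anti-invariant three-dimensional Minkowski weight $D$ on $X$ is principal. By PD for the star fans and Lemma 6.6, there is $\phi\in A^1(W')$ inducing $D$ on each $X^\rho$, $\rho\in\Omega$.

The weight $D$ vanishes on the cones of $H$. For a two-dimensional cone $\tau$ of $H$, the $y$-component of its balancing condition reads $\sum y(e_\rho)D(\tau\vee\rho)=0$. By (6.3) this says $\deg(x_\tau x_u\phi)=0$. Hence $x_u\phi=0$.

We can therefore choose $\xi$ such that $\phi'=\phi-\phi_\xi$ satisfies $\deg(y_\rho\ell^2\phi')=0$ for all $\rho$. Each restriction $\phi'|_\rho$ is primitive, and
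$$\sum\deg(y_\rho\ell\phi'^2)=\deg(x_u\ell\phi'^2)=0 .$$
By $\mathrm{HR}^1$ on $X^\rho$, all $\phi'|_\rho$ vanish. So $D$ is the divisor of $\phi_\xi-\iota\phi_\xi$.

*Degree two.* We use a form of the $\partial\bar\partial$-lemma of [BGS97]. Let $a-\iota a$ be numerically trivial, where $a=\sum y_\rho b_\rho$ and $b_\rho\in A^1(X^\rho)$. For an antisymmetric function $\eta$ on the edges of the graph on $\Omega$, put $(\partial\eta)_\rho=\sum_\zeta\eta_{\rho\zeta}y_\zeta$. Then $\sum y_\rho(\partial\eta)_\rho=0$, so adding $\partial\eta$ to $(b_\rho)$ does not change $a$. Define
$$\lambda(\eta)=\sum_\rho\deg\big(y_\rho\ell\, b_\rho(\partial\eta)_\rho\big)=\sum_{\rho<\zeta}\eta_{\rho\zeta}\deg\big(y_\rho y_\zeta\ell(b_\rho-b_\zeta)\big),$$
$$Q(\eta,\eta')=\sum_\rho\deg\big(y_\rho\ell\,(\partial\eta)_\rho(\partial\eta')_\rho\big).$$

We claim that $\lambda$ vanishes on the radical of $Q$. If $\eta_{\rho\zeta}=\xi_\zeta-\xi_\rho$, then $(\partial\eta)_\rho=\phi_\xi|_\rho$. Such an $\eta$ lies in the radical, and $\lambda(\eta)=\deg(a\ell\phi_\xi)=0$ by numerical triviality. Modulo these, any $\eta$ can be arranged to satisfy $\deg(y_\rho\ell^2(\partial\eta)_\rho)=0$ for all $\rho$. If $\eta$ lies in the radical, then $Q(\eta,\eta)=0$, and $\mathrm{HR}^1$ on the $X^\rho$ gives $\partial\eta=0$. This proves the claim.

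So $\lambda=-Q(\eta_0,\cdot)$ for some $\eta_0$. After adding $\partial\eta_0$ to $(b_\rho)$, we have $\lambda=0$. This means that each $b_\rho-b_\zeta$ is primitive on the surface $X^{\rho\vee\zeta}$. By (3.1),
$$0=\deg(a^2)=-\sum_{\rho<\zeta}\deg\big(y_\rho y_\zeta(b_\rho-b_\zeta)^2\big).$$
The Hodge index theorem on these surfaces forces $b_\rho=b_\zeta$ on each of them. By Lemma 6.6, the $b_\rho$ come from a function on the upper half. Let $\phi\in A^1(X)$ be the class of its symmetric extension. Then $a-\iota a=\ell(y)\phi=0$.

Thus **$X$ satisfies PD**. Finally, stellar subdivisions make $X$ unimodular, and we rescale the weights to be integers. By (K1) and invariance of support, its properties are preserved. This proves Theorem 1.5(1). ∎

## 7. Further examples and a question

### 7.1. Proof of Theorem 1.5(2)

Let $d=2k$ and $\alpha=k-\tfrac12$. Put $c_i=(\alpha)_i/i!>0$, where $(\alpha)_i$ is the rising factorial. Let $\Sigma$ be the $d$-skeleton of the fan of $\mathbb P^d\times\mathbb P^d$. Give weight $c_i$ to each facet having $i$ rays in the first factor. These weights are balanced and rational.

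Let $\sigma$ be a cone of codimension $n$ with $m$ rays in the first factor. The ring $R(\Sigma^\sigma)$ is generated by the two hyperplane classes $h_1,h_2$, and $\deg(h_1^ih_2^{n-i})=c_{m+i}$. We use the classical evaluation
$$\det(c_{m+r+s})_{0\le r,s\le j}=\prod_{r=0}^j\frac{r!\,(\alpha)_{m+r}\,(1-\alpha)_r}{(m+j+r)!}.$$
For $0<\alpha<1$ this is Selberg's integral for the moments of the beta distribution, and both sides are polynomials in $\alpha$.

For our value of $\alpha$, none of these determinants vanishes. So $R^j(\Sigma^\sigma)$ is the full space of binary forms of degree $j$ whenever $2j\le n$. Any two rays of a star fan of dimension at least two span a cone. Hence, in the range of (G), a compatible family consists of a single binary form. This gives (G).

If $n=2j$, Jacobi's rule shows that the signature of $\Sigma^\sigma$ is the sum of the signs of $(1-\alpha)_r$ for $0\le r\le j$. That sign is $(-1)^r$ for $r<k$, and $(-1)^{k-1}$ for $r=k$. Since $\chi(\Sigma^\sigma)=\sum_{r\le j}(-1)^r$, all proper star fans have defect zero, while $\delta(\Sigma)=2(-1)^{k-1}$. Theorem 1.3 completes the proof. ∎

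These examples agree with the total positivity criterion of [MMSW25] for binary forms.

### 7.2. A question

Theorem 1.5 shows that no dimension can be omitted from (S) in Theorem 1.3. For fans with PD, it shows this only in dimension four.

**Question 7.1.** Do examples as in Theorem 1.5(1) exist in every even dimension? Can they be homologically smooth in the sense of [AP24]?
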